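\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\leftrightarrow}

\title{A short construction of the percolation logarithmic pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For critical site percolation on the triangular lattice, Camia and Feng showed that a lattice energy field and a non-local partner have the limiting correlations of a logarithmic pair. We give a short proof, based on one expansion of a pair of nearby spins that is valid at every separation. It treats any number of energy fields at once and identifies their correlations with iterated Russo derivatives. This identification also shows that one clause of the original statement, the positivity of all mixed correlations with several energy fields, is false.
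\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Planar critical percolation is a standard example of a model whose scaling limit should be a logarithmic conformal field theory~\cite{Gur}. By continuing the $Q$-state Potts model to $Q=1$, Vasseur, Jacobsen and Saleur~\cite{VJS} argued that logarithms arise from a Jordan cell. It mixes two fields of dimension $5/4$: the energy, and the field that creates two distinct clusters.

On the triangular lattice, conformal invariance~\cite{Smi,CN} makes such predictions accessible. Camia~\cite{Cam} constructed a density (spin) field with conformally covariant correlations. Camia and Feng found a logarithmic singularity in its four-point function~\cite{CF24a,CF24b}. In~\cite{CF25} they defined a lattice energy field and a partner field, and showed that the two form a logarithmic pair. Exact four-point functions have since been obtained for boundary points~\cite{Cai}, but for the bulk pair we know of no proof other than that of~\cite{CF25}.

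That proof splits each correlation into many conditional probabilities, and finds a coupling and a scaling limit for each of them. It takes from~\cite{CF24b} the delicate fact that the coefficient of the logarithm is not zero.

\subsection{New contributions and future directions}

We record the effect of two nearby spins as a signed measure on the connectivity patterns of a surrounding circle, and expand this measure in total variation (Lemma~\ref{lem:pair}). This shortens the proof in four ways.
\begin{itemize}
\item The four-arm coupling of~\cite{GPS} is used once, in its standard form.
\item Correlations are multilinear in these measures, so additional energy fields need no additional argument. The pure energy correlations vanish because a constant has derivative zero.
\item No new event is followed to the continuum. The limits we need are deduced from the convergence of connection probabilities~\cite{Cam} and the asymptotics of the four-arm probability~\cite{DGLZ}.
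\item The coefficient of the logarithm is positive because each scale contributes at least a variance. We use no result of~\cite{CF24a,CF24b,CF25}.
\end{itemize}

We obtain Theorems~1.1, 1.4 and~1.6 of~\cite{CF25} with one exception. Theorem~1.4 there asserts that every mixed energy--spin correlation is strictly positive. We prove this for one energy field, and on a non-empty open set for any number of them, but we show that it is false in general (Proposition~\ref{prop:neg}). The logarithmic pair is not affected.

Several ideas are borrowed. Sorting configurations by the dyadic scale at which two spins become connected is the mechanism of~\cite{CF24a,CF24b}. Deducing covariance from spins at a small macroscopic distance is done in~\cite{CF25}. Triangular transfer matrices on partitions with marked blocks are classical in physics (see, e.g., \cite[Section~2.1]{GRZ}), and Lemma~\ref{lem:pair} is a lattice form of the Jordan cell of~\cite{VJS}. Lemma~\ref{lem:pos} starts from the martingale proof of Harris' inequality. The nested annuli in Section~\ref{sec:sign} are modeled on the annulus structures of~\cite{GPSF}.

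Our argument does not compute the coefficient of the logarithm. Nor does it find the least number of energy fields for which a negative value occurs; we expect this number to be two.

\subsection{Definitions and main results}

Let $\LT=\mathbb{Z}+e^{i\pi/3}\mathbb{Z}$. Color the sites of $a\LT$ black or white by independent fair coins, and write $x\lr y$ if a black path joins $x$ to $y$. Let $\pi_a$ be the probability of a black path from $0$ to distance $1$. Give the black clusters independent uniform signs. Let $S_x$ be the sign of the cluster of $x$, with $S_x=0$ if $x$ is white, and set $\psi_a(x)=\pi_a^{-1}S_x$. Expectation is denoted by $\la\cdot\ra^a$. For $z\in\C$, the symbol $z^a$ stands for any sites of $a\LT$ that tend to $z$ as $a\to0$.

By~\cite[Theorem~1.5]{Cam}, for distinct points the limit
\begin{equation}\label{eq:spin}
\la\psi(z_1)\cdots\psi(z_{2k})\ra:=\lim_{a\to0}\la\psi_a(z_1^a)\cdots\psi_a(z_{2k}^a)\ra^a
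\end{equation}
exists. It is M\"obius covariant with weight $5/48$ at each point: applying a M\"obius map $\varphi$ with all $\varphi(z_j)\ne\infty$ multiplies it by $\prod_j|\varphi'(z_j)|^{-5/48}$. In particular, $\la\psi(z_1)\psi(z_2)\ra=\sqrt{C_1}\,|z_2-z_1|^{-5/24}$ with $C_1>0$. Put
\[
\chi=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)},\qquad
F(z_1,z_2,z_3)=|z_1-z_2|^{-\frac54}|z_1-z_3|^{-\frac54}|z_2-z_3|^{\frac{25}{24}}.
\]

\begin{theorem}\label{thm:four}
There are $C_L>0$, $C_0\in\R$ and $c>0$ such that, as $\chi\to0$,
\begin{equation}\label{eq:four}
\frac{\la\psi(z_1)\psi(z_2)\psi(z_3)\psi(z_4)\ra}{\la\psi(z_1)\psi(z_2)\ra\la\psi(z_3)\psi(z_4)\ra}
=1+|\chi|^{\frac54}\big(C_0-C_L\log|\chi|+O(|\chi|^c)\big).
\end{equation}
\end{theorem}

\begin{remark}
In~\cite[Theorem~1.1]{CF25}, the factor $|z_4-z_3|^{-5/24}|\chi|^{5/4}$ is replaced by $|z_2-z_1|^{5/4}F(z,z_3,z_4)$, where $z_1,z_2\to z$. That form follows from~\eqref{eq:four} when $|z_1-z|\log|z_2-z_1|\to0$, for instance when $z$ is the midpoint of $z_1$ and $z_2$. Such a proviso has to be understood there, since the replacement changes the logarithmic term by an amount of this order.
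\end{remark}

\paragraph*{The energy field $\phi$.} Following~\cite{CF25}, write $\mathcal{E}(x,y)=S_xS_y-\la S_xS_y\ra^a$ and
\[
\phi_a(x)=\big(a^{\frac54}|\log a|\big)^{-1}\mathcal{E}(x-a,x+a).
\]

\begin{theorem}\label{thm:energy}
Let $\ell\ge1$ and $k\ge0$. For distinct points, the limit
\begin{equation}\label{eq:mixed}
\Big\la\prod_{i=1}^{\ell}\phi(z_i)\prod_{j=1}^{2k}\psi(u_j)\Big\ra
:=\lim_{a\to0}\Big\la\prod_{i=1}^{\ell}\phi_a(z_i^a)\prod_{j=1}^{2k}\psi_a(u_j^a)\Big\ra^a
\end{equation}
exists and is finite. It is M\"obius covariant, with weight $5/4$ at each $z_i$ and $5/48$ at each $u_j$. Moreover:
\begin{enumerate}
\item[(i)] it is zero if $k=0$;
\item[(ii)] $\la\phi(z_1)\psi(z_2)\psi(z_3)\ra=C_2F(z_1,z_2,z_3)$ for a constant $C_2\in(0,\infty)$;
\item[(iii)] for $k\ge1$, it is strictly positive everywhere if $\ell=1$, and on a non-empty open set if $\ell\ge2$.
\end{enumerate}
\end{theorem}

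\begin{proposition}\label{prop:neg}
For $k=1$ and some $\ell\ge2$, the limit~\eqref{eq:mixed} takes a strictly negative value.
\end{proposition}

\paragraph*{The logarithmic partner $\hat\phi$.} For $\delta>0$, let $x^\pm$ be sites nearest to $x\pm\delta$. As in~\cite{CF25}, set
\[
\hat\phi_a^\delta(x)=(2\delta)^{-\frac{25}{24}}\pi_a^{-2}\mathcal{E}(x^-,x^+)+\frac{C_1C_L}{C_2}\log(2\delta)\,\phi_a(x).
\]
Correlations of $\hat\phi$ are defined by letting $a\to0$ first, and then letting the cutoffs $\delta$ tend to $0$ at arbitrary rates.

\begin{theorem}\label{thm:pair}
The following limits exist and are given by
\begin{align*}
\la\hat\phi(z_1)\psi(z_2)\psi(z_3)\ra&=C_1\Big(C_0-C_L\log\frac{|z_3-z_2|}{|z_3-z_1||z_2-z_1|}\Big)F(z_1,z_2,z_3),\\
\la\hat\phi(z_1)\phi(z_2)\ra&=C_2|z_2-z_1|^{-\frac52},\\
\la\hat\phi(z_1)\hat\phi(z_2)\ra&=C_1\big(C_0+2C_L\log|z_2-z_1|\big)|z_2-z_1|^{-\frac52}.
\end{align*}
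\end{theorem}

\begin{proof}
The limits in $a$ exist by~\eqref{eq:spin} and Theorem~\ref{thm:energy}. For the first formula, apply~\eqref{eq:four} to $(z_1-\delta,z_1+\delta,z_2,z_3)$, for which
\[
|\chi|=\frac{2\delta\,|z_3-z_2|}{|z_3-z_1||z_2-z_1|}\,(1+O(\delta)).
\]
By Theorem~\ref{thm:energy}(ii), the two terms containing $\log(2\delta)$ cancel, and the stated expression remains.

Let $z=z_2-z_1$ and $A(t)=|z^2-t^2|^{-5/4}$. By Theorem~\ref{thm:energy}(i) and~(ii), the second correlation at cutoff $\delta$ is $C_2A(\delta)$, which tends to $C_2A(0)$. For the third we have $\chi=4\delta_1\delta_2/(z^2-(\delta_1-\delta_2)^2)$, so the correlation at cutoffs $\delta_1,\delta_2$ is
\[
C_1A(\delta_1-\delta_2)\big(C_0+2C_L\log|z|+o(1)\big)+C_1C_L\sum_{i=1,2}\big(A(\delta_{3-i})-A(\delta_1-\delta_2)\big)\log(2\delta_i).
\]
As $A$ is even and smooth near $0$, the $i$th summand is $O(\delta_i|\log\delta_i|)$.
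\end{proof}

\section{Preliminary results}

\subsection{Arm events and connection probabilities}\label{sec:inputs}

Put $\alpha=5/4$. Unless the mesh $a$ appears, we work on $\LT$. Let $B_r(z)$ be the set of sites at distance less than $r$ from $z$, and let $B_r=B_r(0)$. Its boundary $\partial B_r$ consists of the sites of $B_r$ with a neighbor outside $B_r$. The notation $\lesssim$, $\gtrsim$, $\asymp$ hides positive constants, and the exponent $c>0$ may decrease from one statement to the next. Besides the Harris, BK--Reimer and RSW inequalities, we use three known results.

\paragraph*{Arm estimates.} Let $\LA(R)$ be the event that four paths of alternating colors join neighbors of $0$ to $\partial B_R$. By~\cite[Theorem~1.3]{DGLZ}, there is $c_0>0$ with
\begin{equation}\label{eq:sharp}
\PP[\LA(R)]\sim c_0R^{-\alpha}.
\end{equation}
By quasi-multiplicativity~\cite{Kes,Nol}, four alternating arms cross $B_R\setminus B_r$ with probability $\asymp(r/R)^\alpha$. This is the event that at least two distinct black clusters of the annulus cross it. By BK--Reimer and RSW, each additional disjoint arm costs a factor $O((r/R)^c)$, and the number of black clusters crossing $B_{2r}\setminus B_r$ has bounded mean.

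Lower bounds come from arm separation (\cite{Kes}; \cite[Section~4]{Nol}). Requiring the arms of a one-arm or four-arm event to be well separated, and to land on prescribed arcs, changes its probability by a bounded factor. So does prolonging these arms along disjoint corridors of fixed shape. We call this \emph{gluing}.

\paragraph*{The four-arm coupling.} A \emph{configuration of faces} at radius $s$ is a circuit around $0$ in $B_s$ made of four monochromatic paths of alternating colors, whose four junctions lie on $\partial B_s$. Suppose that $B_s\setminus B_r$ is crossed by four alternating arms, but not by five disjoint arms. Then its four crossing interfaces induce such a configuration $\Theta$ around $B_r$. Given $\Theta$ and the colors inside it, the colors outside it are still independent and fair.

Let $\LA_\Theta(R)$ be the event that each face is joined to $\partial B_R$, outside $\Theta$, by a path of its own color. The following is due to Garban, Pete and Schramm~\cite[Section~3]{GPS}; see~\cite[Section~2]{Yao} for this outward formulation. It holds for disks and boxes alike.
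\begin{quote}
Let $s$ be a power of $2$, let $R>10s$, and let $\Theta$ be any configuration of faces at radius $s$. Then $\PP[\,\cdot\mid\LA_\Theta(R)]$ and $\PP[\,\cdot\mid\LA(R)]$ can be coupled so that, with probability $1-O((s/R)^c)$, the two colorings contain a common configuration of faces in $B_R\setminus B_s$ and agree outside it.
\end{quote}

\paragraph*{Connection probabilities.} Along with~\eqref{eq:spin}, we use two further limits from~\cite{Cam}. For a disk $D$, the quantity $\pi_a^{-2}\PP[x^a\lr y^a\text{ in }D]$ converges (Theorem~1.4 there). So does $\pi_a^{-4}\PP[x^a\lr u^a,\ y^a\lr v^a,\ x^a\not\lr y^a]$ (Remark~1.3 and the proof of Theorem~1.5 there). Both limits are covariant, with weight $5/48$ at each point, under rotations and dilations applied to the points and to $D$.

\subsection{Boundary patterns}\label{sec:patterns}

A \emph{pattern} at radius $r\ge2$ is a partition of a subset of $\partial B_r$ into blocks, with adjacent sites in the same block. A coloring of $B_r$ induces a pattern, whose blocks are the traces of the black clusters of $B_r$. Let $P_r$ be the law of this pattern.

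A coloring of $B_R\setminus B_r$ turns a pattern at radius $r$ into one at radius $R$, if each block is treated as a connected black set. Averaging over the coloring gives a Markov operator $T_R$ on signed measures; the initial radius is that of the measure on which it acts. We write $\|\cdot\|$ for the total variation norm, and error terms for measures refer to this norm.

A \emph{marked pattern} $\zeta$ is a pattern with an unordered pair of distinct blocks singled out. It \emph{survives} to radius $R$ if these blocks lie in two different clusters of $B_R$ that both reach $\partial B_R$. The traces of these clusters then inherit the marks. Discarding the other outcomes defines a sub-Markov operator $K_R$. Let $m(\zeta)$ be the probability that the marked blocks become joined when the whole exterior is colored.

Let $\zeta^+$ be the pattern obtained by merging the marked blocks, and $\zeta^-$ the one obtained by forgetting the marks. Define a linear map by $\nabla\delta_\zeta=\delta_{\zeta^+}-\delta_{\zeta^-}$. The merge is visible at radius $R$ exactly when $\zeta$ survives, so
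\begin{equation}\label{eq:inter}
T_R\nabla=\nabla K_R.
\end{equation}
This identity forces marked patterns and differences of unmarked patterns to decay at the same rate, which is the source of the logarithm.

If a pattern $\xi'$ arises from $\xi$ by $n$ successive merges of two blocks, then telescoping gives
\begin{equation}\label{eq:tele}
\delta_{\xi'}-\delta_\xi=\nabla(\delta_{\zeta_1}+\dots+\delta_{\zeta_n}).
\end{equation}
Apply this to the patterns of a coloring of $B_2$ with the origin made white ($\xi$) and black ($\xi'$), merging in some fixed order. Let $\Sigma_2$ be the average of $\sum_i\delta_{\zeta_i}$ over the colorings, and set
\[
\Sigma_R=K_R\Sigma_2,\qquad \Delta_R=\nabla\Sigma_R.
\]
By~\eqref{eq:inter}, $\Delta_R$ is the law of the pattern of $B_R$ given that $0$ is black, minus its law given that $0$ is white.

The four lemmas of this section are proved in Section~\ref{sec:tech}.

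\begin{lemma}\label{lem:mass}
As $R\to\infty$, we have $\|\Sigma_R\|\sim c_0R^{-\alpha}$ and $\Sigma_R(m)\sim\frac12c_0R^{-\alpha}$.
\end{lemma}

\begin{lemma}\label{lem:mix}
For each $r\ge2$ there are linear functionals $p\ge0$ and $\lambda$, of norm $O(r^\alpha)$, such that for all $R\ge r$,
\[
K_R\sigma=p(\sigma)\Sigma_R+O\big(\|\sigma\|(r/R)^{\alpha+c}\big),\qquad
T_R\nu=\lambda(\nu)\Delta_R+O\big(\|\nu\|(r/R)^{\alpha+c}\big).
\]
Here $\sigma$ is any signed measure on marked patterns at radius $r$, and $\nu$ is any signed measure of total mass zero on patterns at radius $r$.
\end{lemma}

\paragraph*{A pair of spins.} Let $X=\{x,y\}$ be a pair of sites and $\tau_X=\PP[x\lr y]$. Let $d=d_X\ge4$ be the least power of $2$ with $X\subset B_{d/2}$, and let $R\ge d$. Consider the event that $x$ and $y$ lie in different black clusters of $B_R$ that both reach $\partial B_R$. Let $\sigma_R$ be the law, restricted to this event, of the pattern marked by these two clusters. For a function $g$ of the pattern of $B_R$, put
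\[
\nu_R(g)=\Cov\big(\one[x\lr y\text{ in }B_R],\,g\big).
\]
Then $\sigma_R=K_R\sigma_d$, and
\begin{equation}\label{eq:merge}
\sigma_R(m)=\tau_X-\PP[x\lr y\text{ in }B_R].
\end{equation}
We represent $\mathcal{E}(x,y)$ by the following signed measure on marked and unmarked patterns:
\begin{equation}\label{eq:mu}
\mu^X_R:=\sigma_R+\PP[x\lr y\text{ in }B_R,\ \text{pattern}\in\cdot\,]-\tau_XP_R
=\sigma_R-\sigma_R(m)P_R+\nu_R.
\end{equation}
Clearly $\|\nu_d\|\le2\tau_X$. Adding a black circuit in $B_d\setminus B_{d/2}$ shows, by Harris and RSW, that $\|\sigma_d\|\lesssim\tau_X$. With $p_X:=p(\sigma_d)$, Lemma~\ref{lem:mix} therefore gives
\begin{equation}\label{eq:sigma}
\sigma_R=p_X\Sigma_R+O\big(\tau_X(d/R)^{\alpha+c}\big),\qquad 0\le p_X\lesssim\tau_Xd^\alpha.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $R$ range over powers of $2$. There are numbers $\Lambda_R$ and signed measures $\Gamma_R$, independent of $X$, with $|\Lambda_{2R}-\Lambda_R|\lesssim1$ and $\|\Gamma_R\|\lesssim R^{-\alpha}$, and numbers $q_X=O(\tau_Xd^\alpha)$, such that for all $X$ and $R\ge d$,
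\begin{equation}\label{eq:jordan}
\mu_R^X=p_X\Gamma_R+\big(p_X(\Lambda_R-\Lambda_d)+q_X\big)\Delta_R+O\big(\tau_X(d/R)^{\alpha+c}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:lead}
\mu_R^X=p_X(\Lambda_R-\Lambda_d)\Delta_R+O\big(\tau_X(d/R)^{\alpha}\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:pos}
For $X_0=\{-1,1\}$ and all large $R$, we have $p_{X_0}\Lambda_R\gtrsim\log R$.
\end{lemma}

\paragraph*{From patterns to correlations.} We return to $a\LT$. Suppose that the points $z_1,\dots,z_\ell,u_1,\dots,u_{2k}$ are at mutual distance at least $4\epsilon$, and put $W=\{u_1^a,\dots,u_{2k}^a\}$. Let $R=R(a)$ be the power of $2$ with $\epsilon/2<aR\le\epsilon$. Constants may now depend on $\epsilon,\ell,k$.

Place a pattern $\xi_i$, marked or not, on each disk $z_i^a+aB_R$, and color the rest of the lattice. Let $[\xi_1,\dots,\xi_\ell;W]$ be the probability that $W$ is black and that each cluster contains an even total number of marked blocks and sites of $W$. Extend this bracket multilinearly to signed measures. Each site of $W$ needs an arm to distance $\epsilon$, so
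\begin{equation}\label{eq:bound}
\big|[\mu_1,\dots,\mu_\ell;W]\big|\lesssim\pi_a^{2k}\prod_i\|\mu_i\|.
\end{equation}
Averaging $\prod_{u\in W}S_u$ over the signs gives the indicator $g_W$ of the event that $W$ is black and meets each cluster in an even number of sites. The same holds for any set of sites in place of $W$. Expanding the product and using the first expression in~\eqref{eq:mu}, we get, for $X_i=\{x_i,y_i\}$,
\begin{equation}\label{eq:rep}
\Big\la\prod_i\mathcal{E}(z_i^a+ax_i,z_i^a+ay_i)\prod_{u\in W}S_u\Big\ra^a=[\mu_R^{X_1},\dots,\mu_R^{X_\ell};W].
\end{equation}
Let $D_xg$ be the value of $g$ with $x$ made black, minus its value with $x$ made white. For $Z=\{z_1^a,\dots,z_\ell^a\}$, put $D_Z=\prod_{x\in Z}D_x$ and
\begin{equation}\label{eq:Pi}
\Pi_a(Z;W):=a^{-\alpha\ell}\pi_a^{-2k}\,\E[D_Zg_W]=a^{-\alpha\ell}\pi_a^{-2k}\,[\Delta_R,\dots,\Delta_R;W].
\end{equation}
This is bounded as $a\to0$, by~\eqref{eq:bound} and Lemma~\ref{lem:mass}.

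\subsection{The four-point function of the density field $\psi$}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $\ell=1$, $z_1^a=0$, $\epsilon=1/4$ and $W=\{\pm u^a\}$, where $1\le|u|\le2$. For $w\ne0$ let $X=\{\pm w^a/a\}$, so that $ad\asymp|w|$. Put
\[
p_a(w)=\pi_a^{-2}a^\alpha p_X,\qquad q_a(w)=\pi_a^{-2}a^\alpha q_X.
\]
The estimates below hold once $a$ is small enough in terms of $w$ and $u$, with constants independent of both. Since $\pi_a^{-2}\tau_X\to\sqrt{C_1}|2w|^{-5/24}$, both $p_a(w)$ and $q_a(w)$ are $O(|w|^{25/24})$.

\medskip\noindent\textbf{Step 1: $p_a$ converges.}
For large $s$, the quantity $\pi_a^{-2}\sigma_{s/a}(m)$ has a limit $U(w,s)$, by~\eqref{eq:merge} and Section~\ref{sec:inputs}. It satisfies $U(tw,|t|s)=|t|^{-5/24}U(w,s)$ for $t\in\C^*$. By~\eqref{eq:sigma} and Lemma~\ref{lem:mass},
\[
\limsup_{a\to0}\big|\tfrac12c_0\,p_a(w)-s^\alpha U(w,s)\big|\lesssim|w|^{\frac{25}{24}+c}s^{-c}.
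\]
Letting $s\to\infty$ shows that $p_a(w)$ converges to $\bar p(w):=(2/c_0)\lim_{s}s^\alpha U(w,s)$. The scaling of $U$ gives
\[
\bar p(w)=c_1|w|^{\frac{25}{24}},\qquad c_1\ge0.
\]

\medskip\noindent\textbf{Step 2: $\Pi_a(\{0\};W)$ converges.}
From now on $|w|$ is small. The bracket $[\nabla\sigma_R;W]$ is the probability that the sites $\pm w^a$ lie in different black clusters, one containing $u^a$ and the other $-u^a$. Divided by $\pi_a^4$, it has a covariant limit $Q(w,u)$. By~\eqref{eq:sigma} and~\eqref{eq:bound},
\[
\limsup_{a\to0}\big|Q(w,u)-\bar p(w)\Pi_a(\{0\};W)\big|\lesssim|w|^{\frac{25}{24}+c}.
\]
Glue one arm from each of the four sites to four arms running from radius $2|w|$ to radius $1/4$. This gives $Q(w,u)\gtrsim|w|^{-5/24+\alpha}=|w|^{25/24}$. Since $\Pi_a$ is bounded, it follows that $c_1>0$, and that $\Pi_a(\{0\};W)$ converges to $\lim_{w\to0}Q(w,u)/\bar p(w)>0$. By the covariance of $Q$, this limit is $c_2|u|^{-35/24}$ with $c_2>0$.

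\medskip\noindent\textbf{Step 3: the variables separate.}
By covariance under rotations and dilations, there is a function $h$ with
\[
\la\psi(-w)\psi(w)\psi(-u)\psi(u)\ra-\la\psi(-w)\psi(w)\ra\la\psi(-u)\psi(u)\ra=\bar p(w)\,c_2|u|^{-\frac{35}{24}}\,h(w/u).
\]
Insert~\eqref{eq:jordan} into~\eqref{eq:rep} and divide by $p_X[\Delta_R;W]$. By Steps~1 and~2,
\begin{equation}\label{eq:sep}
h(w/u)=\gamma_a(u)+\Big(\Lambda_R-\Lambda_d+\frac{q_a(w)}{p_a(w)}\Big)+O(|w|^c),\qquad
\gamma_a(u):=\frac{[\Gamma_R;W]}{[\Delta_R;W]}=O(1).
\end{equation}
The first term does not depend on $w$, and the second does not depend on $u$. Hence
\[
h(w/u)-h(w)=\beta(u)+O(|w|^c),\qquad \beta(u):=\limsup_{a\to0}\big(\gamma_a(u)-\gamma_a(1)\big)=O(1).
\]
Put $b=\beta(2)$. The errors are summable along $2^{-n}w$, so $\tilde h(w)=\lim_n(h(2^{-n}w)-nb)$ exists for every $w\ne0$. It satisfies $\tilde h(w)=h(w)+O(|w|^c)$ for small $w$, and $\tilde h(w/u)-\tilde h(w)=\beta(u)$.

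The annulus $1\le|u|\le2$ generates the group $\C^*$. So $\tilde h(w/u)-\tilde h(w)$ is independent of $w$ for all $u\in\C^*$, and defines a homomorphism $\C^*\to\R$. Being bounded on the annulus, this homomorphism is continuous, and hence equals $b\log_2|u|$. Thus, for some $h_0\in\R$,
\begin{equation}\label{eq:h}
h(w)=h_0-b\log_2|w|+O(|w|^c).
\end{equation}

\medskip\noindent\textbf{Step 4: $b$ is positive.}
Compare~\eqref{eq:sep} and~\eqref{eq:h} at $u=1$ and $w=2^{-n}$. Here $R/d\asymp2^n$ and $q_a/p_a=O(1)$, and $\Lambda$ has bounded increments. So there is a constant $C$ such that
\begin{equation}\label{eq:slope}
\limsup_{R\to\infty}|\Lambda_R-\Lambda_{2^{-n}R}-bn|\le C\qquad\text{for all }n\ge1.
\end{equation}
Summing over blocks of $n$ scales, and then letting $n\to\infty$, gives
\begin{equation}\label{eq:cesaro}
\Lambda_R=(b+o(1))\log_2R.
\end{equation}
Lemma~\ref{lem:pos} now shows that $b>0$ and $p_{X_0}>0$.

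Finally, the left side of~\eqref{eq:four} is M\"obius invariant, so it is a function of $\chi$. At $(-w,w,-1,1)$ it equals $1+c_3|w|^{5/4}h(w)$ with $c_3>0$. For these points $\chi=-4w/(1-w)^2$, which covers a punctured neighborhood of $0$. So~\eqref{eq:h} gives~\eqref{eq:four} with $C_L>0$.
\end{proof}

\subsection{Proofs of the technical lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $N\le3$ be the number of black clusters of $B_R\setminus\{0\}$ that join a neighbor of $0$ to $\partial B_R$. Then $\{N\ge2\}=\LA(R)$ and $\PP[N=3]\lesssim R^{-\alpha-c}$. Making $0$ black lowers the number of blocks at radius $R$ by $(N-1)^+$. So exactly $(N-1)^+$ of the marked patterns that define $\Sigma_2$ survive, and
\begin{equation}\label{eq:Sigma}
\Sigma_R=\PP[N=2,\ \zeta_*\in\cdot\,]+O(R^{-\alpha-c}),
\end{equation}
where $\zeta_*$ is the pattern with $0$ made white, marked by the two clusters. The first claim follows from~\eqref{eq:sharp}.

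The event $\{N=2\}$ says that exactly four interfaces run from the hexagon of $0$ to $\partial B_R$. It is invariant under exchanging the colors. Almost surely no interface is infinite, so the four pair up outside in one of the two planar ways. One way joins the two black clusters in $\LT\setminus\{0\}$. The other joins the two white clusters and separates the black ones. Exchanging the colors swaps the two cases, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
By linearity we may take $\sigma=\delta_\zeta$. Survival requires four arms across $B_R\setminus B_r$, so $p_R:=\|K_R\delta_\zeta\|/\|\Sigma_R\|\lesssim r^\alpha$. We first show that
\begin{equation}\label{eq:pR}
K_R\delta_\zeta=p_R\Sigma_R+O\big((r/R)^{\alpha+c}\big).
\end{equation}
We may assume that $R/r$ is large. Let $s\asymp\sqrt{rR}$ be a power of $2$. Survival with five disjoint arms across $B_s\setminus B_r$ has probability $O((r/s)^{\alpha+c}(s/R)^\alpha)$, and can be discarded.

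In the remaining case, condition on the induced faces $\Theta$ at radius $s$ and on the colors inside them. Survival is then the conjunction of two conditions. The first is that, on and inside $\Theta$, the marked blocks are joined to one black face each and not to each other; this is decided by the conditioning. The second is $\LA_\Theta(R)$. So, given survival, the exterior has law $\PP[\,\cdot\mid\LA_\Theta(R)]$.

Couple this law with $\PP[\,\cdot\mid\LA(R)]$. When the coupling succeeds, in each coloring the two distinguished clusters cross the common circuit, and so contain one of its black faces each. The marked pattern at radius $R$ is then determined by this circuit and its exterior, and therefore equals $\zeta_*$. By~\eqref{eq:Sigma}, its conditional law is $\Sigma_R/\|\Sigma_R\|+O((s/R)^c)$. Averaging proves~\eqref{eq:pR}.

Apply the contraction $K_{R'}$ to~\eqref{eq:pR}, for $R\le R'\le2R$, and compare total masses. This gives $|p_{R'}-p_R|\lesssim r^\alpha(r/R)^c$. So $p_R$ converges, at this rate, to a limit $p(\delta_\zeta)\ge0$. The first expansion follows.

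For the second we may assume $R\ge2r$. Fix a coloring of $B_{2r}\setminus B_r$. The pattern it produces from a pattern $\xi$ arises from the one it produces from the empty pattern by merges. Their number is at most the number of crossing black clusters. By~\eqref{eq:tele}, $T_{2r}(\delta_\xi-\delta_\emptyset)=\nabla\sigma_\xi$ with $\|\sigma_\xi\|\lesssim1$. Since $\nu$ has mass zero, \eqref{eq:inter} gives $T_R\nu=\nabla K_R\sum_\xi\nu(\xi)\sigma_\xi$. Now take $\lambda(\nu)=\sum_\xi\nu(\xi)p(\sigma_\xi)$ and use the first expansion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
All radii in this proof are powers of $2$, and $c$ is the exponent of Lemma~\ref{lem:mix}. For a marked pattern $\zeta$ at radius $r$, let $\xi$ be the random pattern at radius $2r$ produced from $\zeta^-$. Define
\[
(L\delta_\zeta)(g)=\E\big[\one[\text{the marked blocks are joined in }B_{2r}]\,\big(g(\xi)-P_{2r}(g)\big)\big].
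\]
Then $\|L\|\le2$, and $L\sigma$ always has mass zero. If $x\lr y$ in $B_{2r}$, then either $x\lr y$ in $B_r$, or their two clusters in $B_r$ are joined in $B_{2r}$. Hence $\nu_{2r}=T_{2r}\nu_r+L\sigma_r$. Iterating in~\eqref{eq:mu}, we obtain
\begin{equation}\label{eq:duhamel}
\mu_R^X=\sigma_R-\sigma_R(m)P_R+T_R\nu_d+\sum_{d\le r<R}T_RL\sigma_r.
\end{equation}
Write $\sigma_r=p_X\Sigma_r+e_r$, where $\|e_r\|\lesssim\tau_X(d/r)^{\alpha+c}$ by~\eqref{eq:sigma}. Define
\begin{gather*}
\Lambda_R=\sum_{2\le r<R}\lambda(L\Sigma_r),\qquad q_X=\lambda(\nu_d)+\sum_{r\ge d}\lambda(Le_r),\\
\Gamma_R=\Sigma_R-\Sigma_R(m)P_R+\sum_{2\le r<R}\big(T_RL\Sigma_r-\lambda(L\Sigma_r)\Delta_R\big).
\end{gather*}
By Lemma~\ref{lem:mix}, the terms of these three sums are $O(1)$, $O(\tau_Xd^\alpha(d/r)^c)$ and $O(R^{-\alpha}(r/R)^c)$, respectively. This gives the stated bounds on $\Lambda$, $q_X$ and $\Gamma_R$.

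Up to signs, the difference between~\eqref{eq:duhamel} and the main terms of~\eqref{eq:jordan} is the sum of
\begin{itemize}
\item $e_R-e_R(m)P_R$ and $T_R\nu_d-\lambda(\nu_d)\Delta_R$;
\item $T_RLe_r-\lambda(Le_r)\Delta_R$, for each of the $\log_2(R/d)$ radii $d\le r<R$;
\item the part $r<d$ of the sum in $p_X\Gamma_R$, and the part $r\ge R$ of the sum in $q_X\Delta_R$.
\end{itemize}
Each of these is $O(\tau_X(d/R)^{\alpha+c})$. Decreasing $c$ absorbs the factor $\log_2(R/d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Let $f=\one[-1\lr1\text{ in }B_R]$. Let $g$ be the indicator that a black path in $B_R$ joins the left and right quarters of $\partial B_R$; it is a function of the pattern. By~\eqref{eq:mu}, \eqref{eq:sigma} and~\eqref{eq:lead},
\[
\Cov(f,g)=p_{X_0}\Lambda_R\Delta_R(g)+O(R^{-\alpha}),\qquad 0\le\Delta_R(g)\lesssim R^{-\alpha}.
\]
So it suffices to show that $\Cov(f,g)\gtrsim R^{-\alpha}\log R$.

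Write $f_V$ for the conditional expectation of $f$ given the colors in $V$. Along any increasing sequence of sets from $\emptyset$ to $B_R$, the covariance is the sum of $\E[(f_{V'}-f_V)(g_{V'}-g_V)]$ over consecutive sets $V\subset V'$. By Harris' inequality, every term is non-negative. Fix a small $\rho>0$ and choose a sequence containing the steps
\[
V=B_r,\qquad V'=B_r\cup B_{\rho r}(z),\qquad z=2r,
\]
for all powers $r$ of $4$ with $100/\rho\le r\le R/16$. We show that each of these steps contributes $\gtrsim R^{-\alpha}$. Until $\rho$ is chosen, constants do not depend on it.

Given the colors outside $B_r(z)$, both $f$ and $g$ are functions of the pattern of $B_r(z)$. For $f$, this function is constant unless $\pm1$ lie in different clusters of $B_r$ that reach $\partial B_r$. Call this event $E$; it has probability $O(r^{-\alpha})$. For $g$, the function is constant unless four arms cross $B_R\setminus B_{3r}$.

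Let $\xi$ be the pattern of $B_{\rho r}(z)$, and put $Y=\lambda(\delta_\xi-P_{\rho r})=O((\rho r)^\alpha)$. Apply Lemma~\ref{lem:mix} around $z$, between the radii $\rho r$ and $r$. Its error term has mass zero and so vanishes on constants. Therefore
\begin{equation}\label{eq:incr}
f_{V'}-f_V=YI_f+O(\rho^{\alpha+c}\one_E),\qquad g_{V'}-g_V=YI_g+O\big(\rho^{\alpha+c}(r/R)^\alpha\big),
\end{equation}
where $I_f=(D_zf)_V$ and $I_g=(D_zg)_V$ satisfy $0\le I_f\lesssim r^{-\alpha}\one_E$ and $0\le I_g\lesssim R^{-\alpha}$. The same variable $Y$ appears in both increments, and it is independent of the colors in $V$. So the step contributes
\begin{equation}\label{eq:square}
\E[Y^2]\,\E[I_fI_g]+O(\rho^{2\alpha+c}R^{-\alpha}).
\end{equation}

Gluing four arms from $z$ to the four quarters of $\partial B_R$, along corridors that avoid $B_r$, gives $I_g\gtrsim R^{-\alpha}$ for every coloring of $V$. Gluing four arms from $z$ to four arms from a white origin, with the black ones starting at $\pm1$, gives $\E[I_f]\gtrsim r^{-2\alpha}$.

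To bound $\E[Y^2]$, let $O^+$ and $O^-$ be the events that $B_{\rho r}(z)\setminus B_{\rho r/2}(z)$ contains a black, respectively white, circuit around $z$. Let $g^+$ and $g^-$ be $g$ with $B_{\rho r/2}(z)$ made black, respectively white. On $O^\pm$ we have $g=g^\pm$. By Harris' inequality and gluing,
\[
\E[g\mid O^+]-\E[g\mid O^-]\ge\E[g^+-g^-]\gtrsim(\rho r/R)^\alpha.
\]
For small $\rho$, averaging~\eqref{eq:incr} then gives $\E[Y\mid O^+]-\E[Y\mid O^-]\gtrsim(\rho r)^\alpha$. Since $\PP[O^\pm]\gtrsim1$, we get $\E[Y^2]\gtrsim(\rho r)^{2\alpha}$. The main term of~\eqref{eq:square} is thus $\gtrsim\rho^{2\alpha}R^{-\alpha}$, and it dominates the error once $\rho$ is small enough.
\end{proof}

\section{Correlations of the energy field $\phi$ and the density field $\psi$}

\subsection{Convergence and covariance}

\begin{proof}[Proof of Theorem~\ref{thm:energy}, except for (iii)]
We use~\eqref{eq:lead} twice. For the pair $X_0$, together with~\eqref{eq:cesaro}, it gives
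\[
(a^\alpha|\log a|)^{-1}\mu_R^{X_0}=C_3\,a^{-\alpha}\Delta_R+o(1),\qquad C_3:=\frac{b\,p_{X_0}}{\log2}>0.
\]
Since $\|a^{-\alpha}\Delta_R\|\lesssim1$, multilinearity and~\eqref{eq:bound}--\eqref{eq:Pi} yield
\begin{equation}\label{eq:russo}
\Big\la\prod_{i=1}^{\ell}\phi_a(z_i^a)\prod_{j=1}^{2k}\psi_a(u_j^a)\Big\ra^a=C_3^\ell\,\Pi_a(Z;W)+o(1).
\end{equation}
If $k=0$, then $g_W\equiv1$ and $\Pi_a=0$. This proves~(i).

For the pair $X=\{\pm w^a/a\}$, with $w$ small and fixed, \eqref{eq:lead} and~\eqref{eq:slope} give, for small $a$,
\[
\frac{\pi_a^{-2}\mu_R^X}{n(w)}=a^{-\alpha}\Delta_R+O\Big(\frac1{|\log|w||}\Big),\qquad n(w):=b\,\bar p(w)\log_2\frac1{|w|}.
\]
Write $\eta(x,y)=\psi(x)\psi(y)-\la\psi(x)\psi(y)\ra$ inside correlations. By multilinearity and~\eqref{eq:spin},
\begin{equation}\label{eq:fuse}
\limsup_{a\to0}\Big|\Pi_a(Z;W)-\Big\la\prod_{i=1}^\ell\frac{\eta(z_i-w_i,z_i+w_i)}{n(w_i)}\prod_{j=1}^{2k}\psi(u_j)\Big\ra\Big|\lesssim\max_i\frac1{|\log|w_i||},
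\end{equation}
with a constant that depends only on $\epsilon,\ell,k$. The correlation in~\eqref{eq:fuse} does not depend on $a$, and $\Pi_a$ does not depend on the $w_i$. Hence $\Pi_a$ converges to a finite limit $\Pi$, which is also the limit of that correlation as all $w_i\to0$. By~\eqref{eq:russo}, the limit~\eqref{eq:mixed} exists and equals $C_3^\ell\Pi$. The convergence holds for every choice of approximating sites. So it is locally uniform on configurations of distinct points, and $\Pi$ is continuous.

Let $\varphi$ be a M\"obius map, and write $\varphi(z_i\pm w)=z_i'\pm w_i'$. As $w\to0$, we have $z_i'\to\varphi(z_i)$ and $n(w_i')/n(w)\to|\varphi'(z_i)|^{25/24}$. By the covariance of~\eqref{eq:spin}, the $i$th factor $\eta$ contributes $|\varphi'(z_i)|^{-5/24}$ in the limit. So~\eqref{eq:fuse} and the continuity of $\Pi$ give covariance, with weight $\frac{5}{24}+\frac{25}{24}=\frac54$ at $z_i$ and $\frac5{48}$ at $u_j$.

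For $\ell=k=1$, the function $F$ has the same weights. M\"obius maps act transitively on triples, so $\Pi/F$ is constant. The constant is positive by Step~2 of Section~\ref{sec:four}. This proves~(ii).
\end{proof}

The proof of Theorem~\ref{thm:pair} is now complete.

\subsection{The sign of the mixed correlations}\label{sec:sign}

By~\eqref{eq:russo}, the sign of~\eqref{eq:mixed} is that of $\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:energy}(iii)]
Let $\ell=1$. Since $g_W$ is increasing, $\E[D_Zg_W]$ is the probability that $z_1^a$ is pivotal. Take four arms from $z_1^a$. Glue the black ones to $u_1^a$ and $u_2^a$, and glue the white ones to each other so as to separate $u_1^a$ from the rest of $W$. Join the remaining sites of $W$ in pairs. This makes $z_1^a$ pivotal, and has probability $\gtrsim a^\alpha\pi_a^{2k}$.

Let $\ell\ge2$. Take $u_1=0$, fix the other $u_j$ outside the unit disk, and let $z_i=\rho^i$ with $\rho$ small. Put $M=\pi_a^{2k}\prod_i(a/\rho^i)^\alpha$. Glue a black path from $0$ through $z_\ell^a,\dots,z_1^a$ to $u_2^a$. At each $z_i^a$, close the two white arms around $0$. Pair the remaining sites of $W$. By quasi-multiplicativity of the one-arm probability, this has probability $\gtrsim M$, uniformly in $\rho$. On this event $g_W=\prod_i\one[z_i^a\text{ is black}]$, so $D_Zg_W=1$.

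Now consider the annuli $\{2\rho^{i+1}\le|x|<\rho^i/2\}$, for $1\le i<\ell$. If one of them has no black crossing, then $g_W=0$. Suppose that each has exactly one crossing black cluster. Then $g_W$ asks that $0$ be joined to the innermost of these clusters, that consecutive ones be joined, and that a parity condition hold outside. Each of these conditions is increasing and involves only one site of $Z$, so $D_Zg_W\ge0$.

Thus $D_Zg_W<0$ requires a second black arm in one of the annuli. It also requires an arm from every site of $W$, and four arms from each $z_i^a$ to distance $\rho^i/2$. This has probability $O(\rho^cM)$. Since $|D_Zg_W|\le2^\ell$, we get $\Pi>0$ for small $\rho$. By continuity, $\Pi>0$ on an open set.
\end{proof}

\begin{remark}
For $\ell=2$ and $k=1$, the variable $D_Zg_W$ equals $+1$ when the connection needs both sites of $Z$, and $-1$ when it needs one of them and either will do. The proof of positivity in~\cite[Section~3.1, Step~3]{CF25} splits the connection event into four cases. These omit the configurations in which the connection can avoid either of two disks but not both, and those configurations carry the negative sign.
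\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
The idea is that a bounded, non-constant function cannot have an everywhere convergent Taylor series with non-negative coefficients. We perturb the density on a Cantor set, where the series is easy to control.

Let $a=3^{-n}$, $W=\{-4,4\}$ and
\[
\mathcal{K}_n=\Big\{\sum_{i=1}^n2\cdot3^{-i}v_i:\ v_i\in\{0,\,1,\,e^{i\pi/3},\,1+e^{i\pi/3}\}\Big\}\subset a\LT\cap\{|z|<2\}.
\]
View these $4^n$ sites as the leaves of a $4$-ary tree of depth $n$. Two leaves whose last common ancestor has depth $j$ are at distance $\asymp3^{-j}$. Note that $3^\alpha<4$, because $3^5<4^4$.

Fix $t>0$. For large $n$, make each site of $\mathcal{K}_n$ black with probability $\frac12+t(3^\alpha/4)^n$, and call the resulting product measure $\PP_t$. A connection requires an arm to distance $1$ from each of $\pm4$, in the unperturbed region. Its probability is affine in each site parameter. Therefore
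\begin{equation}\label{eq:taylor}
1\gtrsim\pi_a^{-2}\,\PP_t[-4\lr4]=\sum_{Z\subset\mathcal{K}_n}(t4^{-n})^{|Z|}\,\Pi_a(Z;W),
\end{equation}
with a constant independent of $t$.

\medskip\noindent\textbf{Step 1: a bound on each term.}
For $Z\ne\emptyset$, let $e(Z)$ be the number of edges of the subtree joining the root to $Z$. Put $\kappa(Z)=n|Z|-e(Z)\ge0$. Cut the subtree at its branch points into fewer than $2|Z|$ paths. To a path from depth $j$ to depth $j'$, attach the annulus with radii $C3^{-j'}$ and $3^{-j}/C$ centered at a leaf of $Z$ below the path; ignore it if it is empty. For a large constant $C$, these annuli are disjoint and avoid $Z$.

If one of the annuli has at most one crossing black cluster, then $g_W$ does not depend on the colors it surrounds, and $D_Zg_W=0$. So $D_Zg_W\ne0$ requires four arms across every annulus, as well as the arms from $\pm4$. Hence $|\E[D_Zg_W]|\le C_4^{|Z|}\pi_a^2\,3^{-\alpha e(Z)}$ for a constant $C_4$, that is,
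\begin{equation}\label{eq:treebound}
|\Pi_a(Z;W)|\le C_4^{|Z|}\,3^{\alpha\kappa(Z)}.
\end{equation}

\medskip\noindent\textbf{Step 2: summability.}
Choose $\alpha'>\alpha$ with $\theta:=4\cdot3^{-\alpha'}>1$, and let $G(y)=(1+3^{-\alpha'}y)^4-1$. Splitting the tree at its root and using induction, we get for $s>0$
\[
\sum_{Z\ne\emptyset}(s4^{-n})^{|Z|}3^{\alpha'\kappa(Z)}=\sum_{Z\ne\emptyset}(s\theta^{-n})^{|Z|}3^{-\alpha'e(Z)}=G^{\circ n}(s\theta^{-n}).
\]
This is bounded in $n$ for every $s$. Indeed, $G(y)\le\theta y(1+O(y))$ on $[0,1]$, so for small $s$ induction gives $G^{\circ j}(s\theta^{-n})\le2s\theta^{j-n}$ for all $j\le n$. A general $s$ requires only a fixed number of further applications of $G$.

Take $s=2C_4t$ and use~\eqref{eq:treebound}. The terms of~\eqref{eq:taylor} with $|Z|+\kappa(Z)>J$ then have a total absolute value that tends to $0$ as $J\to\infty$, uniformly in $n$.

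\medskip\noindent\textbf{Step 3: conclusion.}
Suppose that $\Pi(\,\cdot\,;W)\ge0$ for every $\ell\ge2$. Two leaves of $Z$ with a common ancestor at depth $j$ force $\kappa(Z)\ge j$. So each remaining term of~\eqref{eq:taylor} involves at most $J$ points, at mutual distance $\gtrsim3^{-J}$. On such sets $\Pi_a\to\Pi$ uniformly, and the sets of size $\ell$ have total weight at most $t^\ell$. Keep only the terms with $|Z|=1$, and let $n\to\infty$ and then $J\to\infty$. This gives
\[
1\gtrsim t\inf_{|z|\le2}\Pi(\{z\};W).
\]
The infimum is positive by Theorem~\ref{thm:energy}(ii), and $t$ is arbitrary. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cai} G.~Cai. Boundary four-point connectivities of conformal loop ensembles. arXiv:2603.28161, 2026.

\bibitem{Cam} F.~Camia. Conformal covariance of connection probabilities and fields in 2D critical percolation. \emph{Comm. Pure Appl. Math.} 77, 2024. arXiv:2203.08167.

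\bibitem{CF24a} F.~Camia and Y.~Feng. Logarithmic correlation functions in 2D critical percolation. \emph{J. High Energy Phys.} 2024(8). arXiv:2403.18576.

\bibitem{CF24b} F.~Camia and Y.~Feng. Conformally covariant probabilities, operator product expansions, and logarithmic correlations in two-dimensional critical percolation. arXiv:2407.04246, 2024.

\bibitem{CF25} F.~Camia and Y.~Feng. The percolation energy field and its logarithmic partner. arXiv:2508.16047, 2025.

\bibitem{CN} F.~Camia and C.~M.~Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268:1--38, 2006.

\bibitem{DGLZ} H.~Du, Y.~Gao, X.~Li and Z.~Zhuang. Sharp asymptotics for arm probabilities in critical planar percolation. \emph{Comm. Math. Phys.} 405, 2024. arXiv:2205.15901.

\bibitem{GPSF} C.~Garban, G.~Pete and O.~Schramm. The Fourier spectrum of critical percolation. \emph{Acta Math.} 205:19--104, 2010.

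\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26:939--1024, 2013.

\bibitem{GRZ} V.~Gorbenko, S.~Rychkov and B.~Zan. Walking, weak first-order transitions, and complex CFTs II. Two-dimensional Potts model at $Q>4$. \emph{SciPost Phys.} 5, 2018. arXiv:1808.04380.

\bibitem{Gur} V.~Gurarie. Logarithmic operators in conformal field theory. \emph{Nuclear Phys. B} 410:535--549, 1993.

\bibitem{Kes} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109:109--156, 1987.

\bibitem{Nol} P.~Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13:1562--1623, 2008.

\bibitem{Smi} S.~Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333:239--244, 2001.

\bibitem{VJS} R.~Vasseur, J.~L.~Jacobsen and H.~Saleur. Logarithmic observables in critical percolation. \emph{J. Stat. Mech.} L07001, 2012. arXiv:1206.2312.

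\bibitem{Yao} C.-L.~Yao. A CLT for winding angles of the arms for critical planar percolation. \emph{Electron. J. Probab.} 18, 2013. arXiv:1310.1244.

\end{thebibliography}

\end{document}
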